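\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\ Q.E.D.\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Nth order quantum integrals of the motion\\ and the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The determining equations for quantum integrals of arbitrary order $N$ in the Euclidean plane are shown to have the Painlev\'e property. Their solutions continue meromorphically along every path that avoids an explicit algebraic set, fixed by the leading terms of the integrals, and their poles lie on straight lines. For a superintegrable system with one leading term coprime to $p_1^2+p_2^2$, the fixed singularities are finitely many null lines and mirrors of a finite reflection group. No separation of variables is assumed. For potentials separating in Cartesian or polar coordinates this proves the Painlev\'e conjecture of Marquette, Sajedi and Winternitz for all $N$. In parabolic and elliptic coordinates there are no movable singularities at all.
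\end{abstract}

\section{Introduction}

The aim of this article is to find out which singularities a quantum potential can have when the Hamiltonian admits integrals of motion of arbitrary order in the momenta. We work in the Euclidean plane and absorb $\hbar^2$ into the potential, so that
\begin{equation}\label{H}
H=-\Delta+V(q),\qquad q=(x,y).
\end{equation}
An \emph{integral} is a differential operator commuting with $H$. The system is \emph{superintegrable} if it has two integrals that do not commute with each other. This is implied by the usual requirement of algebraic independence (see Section 4). Potentials may be complex and integrals need not be Hermitian.

Post and Winternitz \cite[Theorem 2]{PW} derived the determining equations for an integral of order $N$. They showed that its leading term is a polynomial in $p_1,p_2$ and $L_3=xp_2-yp_1$, and that $V$ obeys the same linear compatibility condition as in classical mechanics. The remaining conditions on $V$ are nonlinear, and their theorem does not describe the solutions.

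These conditions have been studied mainly for separable potentials, one order at a time. When the linear condition holds trivially one finds ``exotic'' potentials, built from elliptic functions and Painlev\'e transcendents. This was done for $N=3,4,5$ in Cartesian coordinates \cite{Gravel,MSW,AW} and for $N=3,4$ in polar coordinates \cite{TW,ELVW}. Third order integrals in the other separable systems are treated in \cite{PPW,MPS}. Marquette, Sajedi and Winternitz \cite{MSW} conjectured that for every $N$ the exotic potentials separating in Cartesian or polar coordinates solve equations with the Painlev\'e property; see also \cite{MW,EWY,ELW}. Infinite families of candidates were proposed, and subjected to the Painlev\'e test, in \cite{EWY,ELW}. Marquette and Parr have given a general method for the Cartesian determining equations \cite{MP1} and have constructed Painlev\'e VI potentials with integrals of arbitrarily high order \cite{MP2}. The closest rigorous result for equations of arbitrary order is due to Domrin, Shumkin and Suleimanov \cite{DSS}. They prove that the solutions of many stationary equations for symmetries of soliton equations, including the first and second Painlev\'e hierarchies, are meromorphic on $\C$. The conjecture also covers equations with fixed branch points, and to our knowledge it has remained open.

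We prove the Painlev\'e property for the determining equations themselves. By this we mean that, once the leading terms of the integrals are fixed, there is a fixed set outside which no solution has singularities other than poles. Neither separability nor a classification is needed.

Several ingredients come from earlier work. Passing from Gevrey bounds on a formal eigenfunction to meromorphy by means of a Fredholm equation is the idea of Domrin's local inverse scattering method \cite{Domrin}; compare \cite{SW}. Continuation across a noncharacteristic sphere by means of nearly tangent discs is Zerner's argument for linear equations \cite{Zerner}. The conditions that we find at the poles are the trivial monodromy, or locus, conditions of \cite{DG,CFV}. Straightness of polar sets, and reflection symmetry at inverse square singularities with generic coupling, were obtained in other settings in \cite{BV} and \cite{Tan}, respectively. The main new step is a Gevrey estimate, on a disc containing poles, whose rate is independent of the potential (Lemma \ref{gevrey}).

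In Section 2 we find the characteristics of the determining equations and, where there are none, reduce the equations to ordinary differential equations. The Painlev\'e property is proved in Section 3. The fixed singularities of superintegrable systems are located in Section 4. Separable potentials and examples are treated in Section 5, and Section 6 contains the conclusions.

\section{Determining equations and their characteristics}

We write an integral of order $N$ as $X=\sum_{|\alpha|\le N}f_\alpha(q)\partial^\alpha$ and its symbol as
\[
X(q,p)=\sum f_\alpha(q)p^\alpha=X_0+X_1+\dots+X_N,
\]
with $X_l$ homogeneous of degree $N-l$ in $p$. We call $X_0$ the \emph{leading term}. A dot denotes the bilinear product $a_1b_1+a_2b_2$ on $\C^2$. The null vectors are the multiples of $\nu_\pm=(1,\pm i)$, and a null line is a line parallel to one of them. Balls and lengths refer to the Hermitian norm. The condition $[H,X]=0$ reads
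\begin{equation}\label{det}
2p\cdot\nabla X+\Delta X+\sum_{|\beta|\ge1}\frac1{\beta!}\,\partial^\beta V\,\partial_p^\beta X=0,
\end{equation}
where $\nabla$, $\Delta$ and $\partial^\beta$ act on $q$. These are the determining equations of \cite{PW} in a different operator ordering.

\begin{lemma}\label{quad}
The term $X_0$ is a polynomial in $p_1,p_2,L_3$, and $X_1$ is a polynomial in $q$ and $p$. The derivatives of order $N-l+1$ of the coefficients of $X_l$ are differential polynomials in $V$ and the coefficients of $X_0,\dots,X_{l-1}$. In particular, a holomorphic integral continues along every path along which $V$ continues holomorphically.
\end{lemma}
\pf The part of (\ref{det}) of degree $N-l+1$ expresses $p\cdot\nabla X_l$ through $V$ and $X_0,\dots,X_{l-1}$. For $l=0,1$ it gives $p\cdot\nabla X_0=0$ and $2p\cdot\nabla X_1=-\Delta X_0$. The solutions of $p\cdot\nabla F=0$ of degree $d$ in $p$ are the polynomials of degree $d$ in $p_1,p_2,L_3$ \cite[Corollary 1]{PW}. Hence $p\cdot\nabla$ is injective on symbols homogeneous of degree $d$ in $p$ and $d+1$ in $q$. Equivalently, for any $F$ of degree $d$ in $p$, the derivatives of order $d+1$ of its coefficients are fixed linear combinations of those of order $d$ of the coefficients of $p\cdot\nabla F$. Thus the $X_l$ are obtained successively by quadratures.\QED

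Let $N\ge1$. We call $\xi\in\C^2\setminus\{0\}$ a \emph{characteristic} of $X_0$ at $q$ if
\begin{equation}\label{char}
2p\cdot\xi+\xi\cdot\xi\quad\mbox{divides}\quad X_0(q,p+\xi)-X_0(q,p)\quad\mbox{in }\C[p].
\end{equation}
For non-null $\xi$ let $s_\xi p=p-2(p\cdot\xi)\xi/(\xi\cdot\xi)$. This reflection equals $p+\xi$ on the line $2p\cdot\xi+\xi\cdot\xi=0$. For null $\xi$ that line is $\C\xi$. By homogeneity, (\ref{char}) is therefore equivalent to
\begin{equation}\label{char2}
X_0(q,s_\xi p)\equiv X_0(q,p)\quad(\xi\cdot\xi\ne0),\qquad\qquad X_0(q,\xi)=0\quad(\xi\cdot\xi=0).
\end{equation}
For a family $\mathcal F$ of leading terms of positive degree we put
\[
\Sigma(\mathcal F)=\{q\in\C^2:\ \mbox{the members of $\mathcal F$ have a common characteristic at }q\}.
\]
A \emph{solution with leading terms} $\mathcal F$ consists of a potential and, for each member of $\mathcal F$, an integral with that leading term. The unknowns are $V$ and the non-leading coefficients.

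\begin{theorem}\label{ode}
Let $\mathcal F$ be finite. The set $\Sigma(\mathcal F)$ is algebraic, and near any $q_0\notin\Sigma(\mathcal F)$ the determining equations have the following properties.
\begin{enumerate}
\item There is a finite vector $u$, consisting of the unknowns and some of their derivatives, such that every solution satisfies
\begin{equation}\label{pfaff}
\partial_xu=\Phi_1(q,u),\qquad\partial_yu=\Phi_2(q,u).
\end{equation}
The $\Phi_i$ do not depend on the solution. They are of degree at most two in $u$, with coefficients rational in $q$ and regular at $q_0$.
\item Every smooth solution is analytic and is determined by $u(q_0)$. The values $u(q_0)$ that occur form an algebraic set.
\end{enumerate}
\end{theorem}
\pf Multiplication by $2p\cdot\xi+\xi\cdot\xi$ is injective for $\xi\neq0$, so (\ref{char}) is a rank condition. It defines an algebraic subset of $\C^2\times\mathbb P^1$. The intersection of these subsets over $\mathcal F$ projects onto $\Sigma(\mathcal F)$, which is therefore algebraic.

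Give $V$ weight $2$, give $f_\alpha$ weight $N-|\alpha|$, and let each derivative add $1$. Put $X'=X-X_0$. The coefficient of $p^\gamma$ in
\begin{equation}\label{princ}
2p\cdot\nabla X'+\Delta X'+\sum_{|\beta|\ge1}\frac1{\beta!}\,\partial^\beta V\,\partial_p^\beta X_0
\end{equation}
is linear in derivatives of weight $N+2-|\gamma|$. The other terms of the corresponding equation (\ref{det}) are known functions or products of two factors of lower weight. Freezing the coefficients at $q_0$ and replacing $\nabla$ by $\xi$ turns (\ref{princ}) into
\begin{equation}\label{symb}
(2p\cdot\xi+\xi\cdot\xi)X'(p)+\big(X_0(q_0,p+\xi)-X_0(q_0,p)\big)V.
\end{equation}
Suppose that $\xi\ne0$ and that (\ref{symb}) vanishes for all members of $\mathcal F$. Then $V=0$, since $\xi$ is not a common characteristic, and hence every $X'=0$.

Consider the free graded $\C[\xi]$-module generated by the unknowns. We have just shown that its quotient by the coefficients of the expressions (\ref{symb}) is supported at $\xi=0$. By the Nullstellensatz the quotient vanishes in all large weights $n$. For such $n$, the differentiated equations of weight $n$ can be solved near $q_0$ for all derivatives of weight $n$. Taking for $u$ all derivatives of weight less than $n$ gives (\ref{pfaff}).

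Integration of (\ref{pfaff}) along rays from $q_0$ produces an analytic function whose Taylor coefficients are polynomials in $u(q_0)$. The requirement that it comes from a solution of (\ref{det}) is thus a set of polynomial equations for $u(q_0)$.\QED

The linear compatibility condition of \cite{PW} has principal symbol $\xi\cdot\nabla_pX_0$, evaluated at $p=(-\xi_2,\xi_1)$. It tests the invariance (\ref{char2}) only to first order at the mirror. This is why it can be void in cases where Theorem \ref{ode} applies.

\section{The Painlev\'e property for Nth order integrals}

We call a meromorphic function $V$ on an open subset of $\C^2$ \emph{admissible} if its polar set is locally a finite union of non-null lines, each with the following property. After a complex Euclidean motion taking the line to $x=0$, and away from the other lines,
\begin{equation}\label{locus}
V=\frac{m(m+1)}{x^2}+\sum_{j\ge0}v_j(y)x^j,\qquad v_1=v_3=\dots=v_{2m-1}=0,
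\end{equation}
for some integer $m\geq1$. The main result is the following.

\begin{theorem}\label{main}
Let $\mathcal F$ be a finite family of leading terms of arbitrary positive degrees. Every solution with leading terms $\mathcal F$, defined near a point $q_0\notin\Sigma(\mathcal F)$, has the following properties.
\begin{enumerate}
\item The potential and the coefficients of the integrals continue meromorphically along every path in $\C^2\setminus\Sigma(\mathcal F)$ starting at $q_0$.
\item Every branch of the continued potential is admissible.
\end{enumerate}
\end{theorem}

The proof consists in enlarging a ball on which $V$ is admissible. It uses \emph{formal eigenfunctions}, that is, formal solutions of $\Delta\psi=(V+k^2)\psi$ of the form
\[
\psi=e^{kS}w,\qquad w=\sum_{j\ge0}w_j(q)k^{-j},\qquad\nabla S\cdot\nabla S=1.
\]
The equation for $w$ is
\begin{equation}\label{transport}
Tw=0,\qquad T=T_0+k^{-1}(\Delta-V),\qquad T_0=2\nabla S\cdot\nabla+\Delta S.
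\end{equation}
We first show that admissibility amounts to a bound, uniform in $j$, on the orders of the poles of the $w_j$.

\begin{lemma}\label{bounded}
Let $V$ have the form (\ref{locus}) near a point of the line $x=0$ at which $S$ is holomorphic and $S_x\ne0$. Let $e^{kS}w$ be a formal eigenfunction whose coefficients are holomorphic, possibly multivalued, off the line. Then every $x^mw_j$ is single-valued and holomorphic near that point.
\end{lemma}
\pf Let $\mathcal O$ be the ring of holomorphic germs at the point. Let $\mathcal Q$ consist of those $z\in x^{-m}\mathcal O[[k^{-1}]]$ for which
\[
e^{kS}z=x^{-m}\sum_{l\ge0}c_l(y,k)x^l\quad\mbox{has}\quad c_1=c_3=\dots=c_{2m-1}=0.
\]
The operator $\partial_x^2-m(m+1)x^{-2}$ sends $x^{l-m}$ to $l(l-2m-1)x^{l-m-2}$, so it preserves expansions of this form. The same holds for $\partial_y^2$ and for multiplication by $\sum v_jx^j$. Hence $T\mathcal Q\subset\mathcal Q$.

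We claim that the coefficients of $k^0$ of the elements of $\mathcal Q$ are exactly the elements of $\mathcal O$. Write $x^mz=\sum b_i(y,k)x^i$ and $\sigma=S_x(0,y)$. The conditions defining $\mathcal Q$ are
\[
\sum_{i\le l}\Big(\frac{\sigma^{l-i}}{(l-i)!}+O(k^{-1})\Big)k^{-i}b_i=0,\qquad l=1,3,\dots,2m-1.
\]
Since $l(l-1)\cdots(l-i+1)$ is monic of degree $i$ in $l$, the columns $0\le i<m$ have, to leading order, a nonzero determinant of Vandermonde type. Thus the holomorphic part of $z$ can be prescribed freely, and it determines $b_0,\dots,b_{m-1}$, with $b_i=O(k^{i-m})$. This proves the claim.

Suppose now that $w=z+k^{-j}u$ with $z\in\mathcal Q$ and $u=u_0+O(k^{-1})$, as is true for $j=0$. Then $Tu=-k^jTz$ has no positive powers of $k$, so it lies in $\mathcal Q$. Hence $T_0u_0\in\mathcal O$. This is a regular linear ordinary differential equation along curves transversal to $x=0$, so $u_0\in\mathcal O$. By the claim, we can add an element of $k^{-j}\mathcal Q$ to $z$ and replace $j$ by $j+1$. The lemma follows by induction.\QED

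\begin{lemma}\label{converse}
Let $V$ be meromorphic on a ball. Suppose that it has infinitely many formal eigenfunctions there, whose vectors $\nabla S$ are pairwise different at every point. Suppose that for each of them $S$ and $w_0^{\pm1}$ are holomorphic, and that the $w_j$ are meromorphic and locally have a common denominator. Then $V$ is admissible.
\end{lemma}
\pf We work at a generic point of a component $C$ of the polar set, and expand in a transversal coordinate with coefficients meromorphic on $C$. For one of the given $\psi$, let $m\ge0$ be the largest order of a pole of the $w_j$ along $C$. Since $V=\Delta\psi/\psi-k^2$ has a pole, $m\ge1$.

If the tangent of $C$ is everywhere null, choose linear coordinates with $\Delta=4\partial_a\partial_b$ and $C=\{a=0\}$. Then $\psi=a^{-m}(c_0+O(a))$, and the coefficient of $a^{-1}$ in $V$ is $-4m\,\partial_bc_0/c_0=-4mkS_b+O(1)$. This depends on $k$, because $4S_aS_b=1$. So this case does not occur.

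Otherwise let $y$ be arclength on $C$ and $x$ the normal distance. The metric is $dx^2+h^2dy^2$ with $h=1-\kappa(y)x$, where $\kappa$ is the curvature. We have $V=m(m+1)x^{-2}+O(x^{-1})$, so $m$ is the same for all the $\psi$. The function $\phi=h^{1/2}\psi=\sum_{j\geq0} c_jx^{j-m}$ satisfies $\phi_{xx}=(k^2+Q)\phi$, where
\[
Q=V+h^{-1/2}(h^{1/2})_{xx}-h^{1/2}(h^{-1}\partial_y)^2h^{-1/2}=\frac{m(m+1)}{x^2}+\sum_{l\ge-1}x^lQ_l(y,\partial_y).
\]
Therefore
\begin{equation}\label{frob}
j(j-2m-1)c_j=k^2c_{j-2}+\sum_{l\ge-1}Q_lc_{j-2-l}.
\end{equation}
Eliminating $c_1,\dots,c_{2m}$ from the equation with $j=2m+1$ gives $\mathcal R(y,\partial_y,k)c_0=0$, where $\mathcal R$ is polynomial in $\partial_y$ and $k$ and does not depend on $\psi$. Now $c_0$ is $e^{kS(0,y)}$ times a nonzero series in $k^{-1}$. Hence the part of $\mathcal R$ of highest degree in $(\partial_y,k)$ vanishes at $(S_y(0,y),1)$. Infinitely many functions $S_y(0,y)$ occur, so $\mathcal R=0$.

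Suppose that $l$ is the least odd index with $Q_l\neq0$, and that $l\le2m-1$. The highest power of $k$ in $\mathcal R$ then comes from using $Q_l$ once in (\ref{frob}) and $k^2$ at all other steps. These contributions have the same number of steps, and $j(j-2m-1)<0$ for $0<j\le2m$, so they have the same sign. Their sum is a nonzero multiple of $k^{2m-1-l}Q_l$, a contradiction. Thus $Q_{-1}=Q_1=\dots=Q_{2m-1}=0$. The coefficient of $\partial_y^2$ in $Q_1$ is $-2\kappa$. So $C$ is straight, $Q=V-\partial_y^2$, and (\ref{locus}) follows.\QED

The next three lemmas share one setting. The potential is admissible on a ball $B$, and $B'$ is the complement of the polar set in $B$. Near some point of $B'$ there are integrals with leading terms $\mathcal F$; by Lemma \ref{quad} they continue along all paths in $B'$. We fix $q_*\in\partial B\setminus\Sigma(\mathcal F)$ and a unit vector $\eta$ spanning the complex tangent line of $\partial B$ at $q_*$.

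\begin{lemma}\label{lax}
There is a polynomial $F(q,p)$ such that the following holds for all $\mu\in\C$ outside a countable set. There are a ball $U$ centred at $q_*$, a set $J\ni0$ of $r$ multi-indices, and $r\times r$ matrices $\mathbf S={\rm diag}(S_1,\dots,S_r)$ and $G$, holomorphic near $\overline U$ with $G$ invertible, having these properties.
\begin{enumerate}
\item On $U$ we have $F(q,\nabla S_i)=\mu$ and $|\eta\cdot\nabla(S_i-S_j)|\ge\delta>0$ for $i\ne j$. No $\nabla S_i$ is tangent to a polar line of $V$ at a point of that line.
\item Near each point of $U\cap B'$ there is a row $\psi$ of formal eigenfunctions $\psi_i=e^{kS_i}\sum_jw_{ij}k^{-j}$, which continue along all paths in $U\cap B'$. The $w_{i0}$ extend holomorphically to $U$ and have no zeros.
\item Every row $\partial^\beta\psi$ is a linear combination of the rows $\partial^\alpha\psi$, $\alpha\in J$, with coefficients polynomial in $k$.
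\item The matrix with rows $k^{-|\alpha|}\partial^\alpha\psi$, $\alpha\in J$, equals $GMe^{k\mathbf S}$, where $M=\sum_{j\ge0}M_jk^{-j}$, $M_0={\rm diag}(w_{i0})$, and
\begin{equation}\label{Meq}
dM+kM\,d\mathbf S=\Big(k\,d\mathbf S+\sum_{l=0}^{l_0}A_lk^{-l}\Big)M
\end{equation}
for finitely many matrix one-forms $A_l$.
\end{enumerate}
\end{lemma}
\pf \emph{Choice of the phases.} Neither $\nu_+$ nor $\nu_-$ is a common characteristic at $q_*$. A generic linear combination of suitable powers of the given integrals is therefore an integral $Z$ with $Z_0(q_*,\nu_\pm)\ne0$ for both signs. We take its order $n$ larger than the orders of the given integrals. Choose $\xi\ne0$ with $\xi\cdot\eta=0$. If $\xi$ is non-null and $s_\xi$ preserves $Z_0(q_*,\cdot)$, let $Y$ be one of the given integrals, of order $n'$, such that $s_\xi$ does not preserve $Y_0(q_*,\cdot)$. Otherwise let $Y=0$. Put
\[
F=Z_0+Y_0,\qquad P_1=\Delta-V-k^2,\qquad P_2=Z+k^{n-n'}Y-\mu k^n.
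\]
The operators $P_1$ and $P_2$ commute.

Parametrize the conic $p\cdot p=1$ by $p=(\zeta\nu_-+\zeta^{-1}\nu_+)/2$. Then $F(q_*,p)$ is a Laurent polynomial with extreme powers $\zeta^{\pm n}$. So for all but finitely many $\mu$ the equation $F=\mu$ has $r=2n$ simple roots $p^{(i)}$ on the conic. Two distinct points of the conic have the same product with $\eta$ only if their difference is parallel to $\xi$. In that case $\xi$ is non-null and $s_\xi$ exchanges them. By construction, $F(q_*,s_\xi p)=F(q_*,p)$ at only finitely many points of the conic. After excluding finitely many more $\mu$, the numbers $\eta\cdot p^{(i)}$ are therefore distinct.

The roots extend holomorphically to a small ball $U$. Since $F$ Poisson commutes with $p\cdot p$, they are gradients, $p^{(i)}=\nabla S_i$. If $p$ is tangent to a line, $F(q,p)$ is constant as $q$ runs along that line. Each of the countably many polar lines is thus tangent to some $\nabla S_i$ for at most two values of $\mu$. Excluding these gives (i).

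\emph{The linear system.} The polynomials $p\cdot p$ and $Z_0(q_*,p)$ are coprime. Hence $\C[p]$ is a free module of rank $2n$ over the algebra that they generate, with a monomial basis $p^\alpha$, $\alpha\in J$, containing $1$. After shrinking $U$, the same monomials form a basis at every point of a neighbourhood of $\overline U$. By induction on the order, every differential operator with coefficients polynomial in $k$ has a unique expansion
\[
\sum_{\alpha\in J}\ \sum_{a,b\geq0}c_{\alpha ab}(q,k)\,\partial^\alpha P_1^aP_2^b,
\]
and no term has greater total degree in $(\partial,k)$ than the operator itself. As $P_1$ and $P_2$ commute, the terms with $(a,b)\ne(0,0)$ make up the left ideal that they generate. The quotient by this ideal is free with basis $\partial^\alpha$, $\alpha\in J$. Consequently solutions of $P_1\psi=P_2\psi=0$ satisfy (iii), and these two equations are equivalent to a flat first order system for $\Psi=(k^{-|\alpha|}\partial^\alpha\psi)_{\alpha\in J}$. Its matrix is a Laurent polynomial in $k$ of degree one.

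Take the terms of top degree in these expansions and evaluate them at $(p,k)=(p^{(i)},1)$. This shows that the $p^\alpha$ span the functions on the set of roots, so that $G_{\alpha i}=(p^{(i)})^\alpha$ is invertible. It also shows that the system for $G^{-1}\Psi$ has a matrix of the form $k\,d\mathbf S+\sum_{l=0}^{l_0} A_lk^{-l}$.

\emph{Formal solutions.} A gauge transformation $1+\sum_{j\geq1}\Theta_jk^{-j}$ with off-diagonal $\Theta_j$ makes the $\eta$-component $\Omega(\eta)$ of the new matrix $\Omega$ diagonal. The $\Theta_j$ are found recursively, using only differentiation, multiplication, and division by $\eta\cdot\nabla(S_i-S_j)$. By flatness, the off-diagonal part $O$ of any other component satisfies $\eta\cdot\nabla O=[\Omega(\eta),O]$, and the highest power of $k$ gives $O=0$. Thus $\Omega$ is diagonal and closed. A quadrature gives the solution $Me^{k\mathbf S}$ and its continuation along paths.

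Finally, the second highest powers of $k$ in $P_1\psi_i=P_2\psi_i=0$ give the derivatives of $\log w_{i0}$ along $p^{(i)}$ and $\nabla_pF(q,p^{(i)})$ in terms of $S_i,Z_0,Z_1,Y_0,Y_1$. The two vectors are independent because the root is simple. By Lemma \ref{quad}, $d\log w_{i0}$ extends holomorphically to $U$.\QED

Given $q_1\in U\cap B'$, we add constants to the $S_i$ and multiply the $\psi_i$ by series with constant coefficients so that $\mathbf S(q_1)=0$ and the diagonal entries of $M(q_1,k)$ equal $1$. In the next lemma only the constant $C$, and not the exponential rate, depends on the potential.

\begin{lemma}\label{gevrey}
Suppose that the closed disc $\{q_1+t\eta:|t|\le\rho\}$ lies in $U\cap B$ and contains no intersection point of two polar lines. Then
\[
|M_j(q_1)|\le C\,j!\,\Big(\frac6{\delta\rho}\Big)^j,\qquad j\geq0.
\]
\end{lemma}
\pf We restrict everything to the disc and measure matrices by their largest entry. The disc contains finitely many poles, and Lemma \ref{bounded} applies at each of them to every branch of $\psi_i$. So the $M_j$ are single-valued. Moreover there is one polynomial $\tau(t)$, vanishing only at the poles, such that all $\tau M_j$ are holomorphic. By (\ref{Meq}), the matrices $A_l=A_l(\eta)$ are single-valued as well, and with $\Lambda=\mathbf S'(t)$,
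\begin{equation}\label{rec}
[\Lambda,M_{j+1}]=M_j'-\sum_{l=0}^{l_0}A_lM_{j-l}.
\end{equation}

Choose a finite union $I\subset(0,\rho)$ of closed intervals, of total length $\rho/2$, containing the modulus of no pole. Running through $I$ downwards at unit speed gives a map $\varrho:[0,\rho/2]\to I$ with $\varrho(s')-\varrho(s)\ge s-s'$ for $s'<s$. Put
\[
\|f\|_s=\max_{|t|\le\varrho(s)}|\tau f|=\max_{|t|=\varrho(s)}|\tau f|.
\]
Choose also a radius of the disc that meets no pole. On this radius and on the circles $|t|\in I$, the functions $A_l$, $\tau^{\pm1}$ and $\tau'$ are bounded.

Let $D_j$ and $O_j$ be the diagonal and off-diagonal parts of $M_j$. Below, $C$ is independent of $j$, $s$ and $s'$. The off-diagonal part of (\ref{rec}), the identity $\tau O_j'=(\tau O_j)'-(\tau'/\tau)\tau O_j$ and Cauchy's inequality give
\[
\|O_{j+1}\|_s\le\frac{\|O_j\|_{s'}}{\delta(s-s')}+C\sum_{l=0}^{l_0}\|M_{j-l}\|_s.
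\]
The diagonal part is a linear differential equation for $D_j$, with $D_j(0)=0$ for $j\ge1$. Gronwall's inequality, applied along the chosen radius and then around the circle $|t|=\varrho(s)$, gives
\[
\|M_j\|_s\le C\|O_j\|_s+C\sum_{l=1}^{l_0}\|M_{j-l}\|_s.
\]
Let $a_j$ and $b_j$ be the suprema over $0<s\le\rho/2$ of $s^j\|O_j\|_s/j!$ and $s^j\|M_j\|_s/j!$. Taking $s'=js/(j+1)$ we obtain, for $j>l_0$,
\[
a_{j+1}\le\frac e\delta\,a_j+\frac Cj\sum_{l=0}^{l_0}b_{j-l},\qquad b_j\le Ca_j+\frac Cj\sum_{l=1}^{l_0}b_{j-l}.
\]
Since $e<3$, the bounds $a_j\le K(3/\delta)^j$ and $b_j\le2CK(3/\delta)^j$ propagate by induction beyond an index that does not depend on $K$. We choose $K$ so that they hold up to that index, and put $s=\rho/2$.\QED

For a series $f=\sum_{j\ge0}f_jk^{-j}$ let $\hat f(t)=\sum_{j\ge1}f_jt^{j-1}/(j-1)!$ be its Borel transform.

\begin{lemma}\label{fred}
Suppose that $\hat M(q_1,t)$ converges for $|t|<3R$. Let $W\subset U$ be a ball centred at $q_1$ on which all $|S_i|<R$. Then $V$ and the $w_{ij}$ extend meromorphically from $q_1$ to $W$, and the $w_{ij}$ locally have a common denominator.
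\end{lemma}
\pf Let $g=\sum g_jk^{-j}$ be the inverse of $(GM)(q_1,k)$. Its transform $\hat g$ solves a linear Volterra equation with data holomorphic for $|t|<3R$, so it is holomorphic there. We denote its $i$th row by $\hat g^{\,i}$.

Expand the row $\psi$ in powers of $q-q_1$. Since $\mathbf S(q_1)=0$, each Taylor coefficient is a Laurent series in $k^{-1}$. Let the subscripts $+$ and $-$ select the nonnegative and negative powers of $k$ in these coefficients. Parts (iii) and (iv) of Lemma \ref{lax} show that $\partial^\beta\psi(q_1)g$ is polynomial in $k$ for every $\beta$. Thus
\begin{equation}\label{minus}
\psi_-g+(\psi_+g)_-=0.
\end{equation}
Let $u(q,t)$ be the Borel transform of $\psi_-$, a row of formal power series in $q-q_1$ and $t$. From $(\psi_ie^{-kS_i})_+=w_{i0}$ we get
\[
\psi_{i+}=w_{i0}e^{kS_i}-(\psi_{i-}e^{-kS_i})_+e^{kS_i}=w_{i0}e^{kS_i}+\int_0^{S_i}u_i(q,-\sigma)e^{k\sigma}d\sigma.
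\]
The last step is Taylor's formula with remainder for the exponential, applied to each power $k^{-j}$ in $\psi_{i-}$. The transform of $(e^{k\sigma}f)_-$ is $\hat f(t+\sigma)$. So (\ref{minus}) becomes
\begin{equation}\label{GL}
\begin{split}
u(q,t)g_0+\int_0^tu(q,\sigma)\hat g(t-\sigma)d\sigma&+\sum_i\int_0^{S_i(q)}u_i(q,-\sigma)\hat g^{\,i}(t+\sigma)d\sigma\\
&=-\sum_iw_{i0}(q)\,\hat g^{\,i}(t+S_i(q)).
\end{split}
\end{equation}
All the integrals raise the order of vanishing at $(q_1,0)$, so (\ref{GL}) has only one formal solution.

Now regard (\ref{GL}), for $q\in W$, as an equation in the Banach space of bounded holomorphic rows on $|t|<R$. The first two terms define an invertible Volterra operator. The third term is holomorphic in $q$ and vanishes at $q_1$. It is compact by Montel's theorem, because it maps boundedly into the bounded holomorphic rows on $|t|<3R/2$. The right-hand side is holomorphic in $q$. By the analytic Fredholm theorem the solution is holomorphic near $q_1$, and locally on $W$ it is a holomorphic function divided by a scalar holomorphic determinant that is not identically zero. Its Taylor series is the formal solution $u$.

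Since $(\psi_ie^{-kS_i})_-=(\psi_{i-}e^{-kS_i})_-$, we have
\[
w_{ij}(q)=(\partial_t^{j-1}u_i)(q,-S_i(q)),\qquad j\ge1.
\]
These functions extend to $W$ with the same local denominators as $u$. By (\ref{transport}), $V=(T_0w_{i1}+\Delta w_{i0})/w_{i0}$ extends too.\QED

\noindent{\bf Proof of Theorem \ref{main}.} We first show, in the setting of the last three lemmas, that $V$ extends as an admissible function to a neighbourhood of $q_*$. Fix $\mu$ as in Lemma \ref{lax}, and let $c$ bound the lengths of the $\nabla S_i$ on $U$. For small $\epsilon>0$ put
\[
R=3c\epsilon,\qquad\rho=18R/\delta.
\]
Consider the closed disc of radius $\rho$, parallel to $\eta$, centred at distance $\epsilon$ from $q_*$ on the inner normal. If $B$ has radius $b$, then $(b-\epsilon)^2+\rho^2<b^2$ for small $\epsilon$, because $\rho=O(\epsilon)$. So the disc lies in $U\cap B$. After a small generic translation it avoids the countably many intersection points of polar lines, and its centre $q_1$ lies in $B'$, with $|q_1-q_*|<2\epsilon$.

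By Lemma \ref{gevrey}, $\hat M(q_1,t)$ converges for $|t|<\delta\rho/6=3R$. Lemma \ref{fred} therefore applies to the ball $W_\mu$ of radius $3\epsilon$ about $q_1$, which contains $q_*$. The extension agrees with $V$ on the connected set $W_\mu\cap B$. There are uncountably many $\mu$, so some ball about $q_*$ lies in infinitely many $W_\mu$. The corresponding vectors $\nabla S_1$ differ everywhere, since $F(q,\nabla S_1)=\mu$. By Lemma \ref{converse}, $V$ is admissible on that ball.

If $\overline B$ does not meet $\Sigma(\mathcal F)$, we can do this at every boundary point. The extensions agree, because two intersecting balls centred on $\partial B$ have a convex intersection that meets $B$. By compactness $V$ is admissible on a larger concentric ball. It follows that $V$ extends as an admissible function to the largest concentric ball disjoint from $\Sigma(\mathcal F)$. Any path in the complement of $\Sigma(\mathcal F)$ is covered by a finite chain of such balls, and Lemma \ref{quad} carries the integrals from each ball to the next. This proves the statements about $V$.

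It remains to examine an integral $X$ of order $N$ near a polar line $x=0$, away from the other lines. Let $\omega\cdot\omega=1$ and $\omega_1\ne0$. Integrating (\ref{transport}) in the direction $\omega$ gives a formal eigenfunction $\psi$ off the line, with $S=\omega\cdot q$ and $w_0=1$. Then $k^{-N}X\psi$ is another one, and both are single-valued by Lemma \ref{bounded}. If $\tilde X$ is the continuation of $X$ around the line, it follows that $(\tilde X-X)\psi=0$. The leading term of $\tilde X-X$ thus vanishes at every such $\omega$, so $\tilde X=X$. By Lemma \ref{quad} and induction on $l$, the Laurent series in $x$ of the coefficients of $X_l$ have finite principal parts. Finally, the intersection points of polar lines are isolated. They are removable, since a punctured ball in $\C^2$ is simply connected and meromorphic functions extend across its centre by Levi's theorem.\QED

\section{Superintegrable systems}

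Theorem \ref{main} says nothing if $\Sigma(\mathcal F)=\C^2$. This has to happen for a single second order integral, since separable potentials contain arbitrary functions. We now determine $\Sigma$ for superintegrable systems. These need not separate in any coordinates \cite{PW11}.

\begin{theorem}\label{super}
Let $V$ be smooth on a connected open subset of $\R^2$, and let $\mathcal A$ be a noncommutative algebra of integrals containing $1$ and $H$. Suppose that some element of $\mathcal A$ of positive order has a leading term coprime to $p_1^2+p_2^2$. Then the following hold.
\begin{enumerate}
\item The group $\Gamma$ of complex Euclidean motions preserving the leading terms of all elements of $\mathcal A$ is finite. In particular, the mirrors of its reflections are concurrent and equally spaced in angle.
\item There is a finite family $\mathcal F$ of these leading terms such that $\Sigma(\mathcal F)$ consists of a finite union $\mathcal L$ of lines and of finitely many points. Each line is null or is a mirror of $\Gamma$.
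\item Every solution with leading terms $\mathcal F$, in particular the given one, is analytic outside $\Sigma(\mathcal F)$. Its germs continue meromorphically along all paths in $\C^2\setminus\mathcal L$, with an admissible potential.
\end{enumerate}
\end{theorem}

Let $\mathcal G\subset\C[p_1,p_2,L_3]$ be the span of the leading terms of the elements of $\mathcal A$. It is a graded algebra closed under the Poisson bracket. The bracket $\{F_1,F_2\}$ is a nonzero constant times the Jacobian of $(p\cdot p,F_1,F_2)$ with respect to $(p_1,p_2,L_3)$. The leading terms of noncommuting integrals may well Poisson commute, so the following lemma is needed.

\begin{lemma}\label{trdeg}
There are homogeneous $F_1,F_2\in\mathcal G$ such that $p\cdot p$, $F_1$, $F_2$ are algebraically independent.
\end{lemma}
\pf Take a noncentral $X\in\mathcal A$. After subtracting a polynomial in $H$, its leading term $F_1$ is not a constant times a power of $p\cdot p$. By homogeneity $F_1$ is then algebraically independent of $p\cdot p$. Let $d$ be the maximum of ${\rm ord}[X,Y]-{\rm ord}\,Y$ over the $Y\in\mathcal A$ with $[X,Y]\ne0$. Sending $Y_0$ to the part of degree ${\rm ord}\,Y+d$ of the symbol of $[X,Y]$ defines a nonzero derivation of the domain $\mathcal G$. It annihilates $p\cdot p$ and $F_1$, and hence everything algebraic over them. So some homogeneous $F_2\in\mathcal G$ is not algebraic over them.\QED

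\noindent{\bf Proof of Theorem \ref{super}.} The group $\Gamma$ acts faithfully on the field $\C(p_1,p_2,L_3)$ and fixes the subfield $\C(p\cdot p,F_1,F_2)$, over which that field is finite. So $\Gamma$ is finite. It therefore fixes a point and is cyclic or dihedral. This proves (i).

By Hilbert's basis theorem, a finite family $\mathcal F$ has the same common characteristics as the family of all leading terms of positive degree. For the coprime leading term, $X_0(q,\nu_\pm)$ is a nonzero polynomial in $x\pm iy$. Thus null characteristics occur only on finitely many null lines. As $\Sigma(\mathcal F)$ is algebraic, (ii) will follow once we show that every non-null analytic arc $\gamma(s)$ in $\Sigma(\mathcal F)$ lies on a mirror of $\Gamma$.

Write $\gamma'=(\cos\theta(s),\sin\theta(s))$. On a subarc there is a non-null common characteristic depending holomorphically on $s$. The surface $p\cdot p=1$ in $(p_1,p_2,L_3)$-space is the space of oriented non-null lines. For a function $f$ on it, let $\tilde f(s,\phi)$ be its value on the line through $\gamma(s)$ with direction angle $\theta(s)+\phi$. Since $p\cdot dq$ pulls back to $\cos\phi\,ds$, the variables $s$ and $\cos\phi$ are canonical, and
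\[
\frac{\partial(\tilde F_1,\tilde F_2)}{\partial(s,\phi)}=\pm\sin\phi\ \widetilde{\{F_1,F_2\}}\not\equiv0.
\]
The characteristic reflections act as $(s,\phi)\mapsto(s,a(s)-\phi)$. This map preserves $\tilde f$ for all $f\in\mathcal G$, including $\{F_1,F_2\}$, and changes the sign of the Jacobian. Hence $\sin(a-\phi)=-\sin\phi$, that is, $a\in2\pi\mathbb Z$. So $\tilde f$ is even in $\phi$ for every $f\in\mathcal G$.

Suppose that $\theta$ is not constant. The tangents of $\gamma$ then form a curve $\gamma^*$ in the space of lines. On that space there is a nontrivial relation $\sum_jc_j(p_1+ip_2)^j=0$ with $c_j\in\C[F_1,F_2]$. Divide it by a coefficient of least order of vanishing along $\gamma^*$. The new coefficients $f_j$ are holomorphic near a generic point of $\gamma^*$, one of them equals $1$, and the $\tilde f_j$ are even in $\phi$. Because $p\cdot\nabla f_j=0$, we have $\partial_s\tilde f_j=\theta'\partial_\phi\tilde f_j=0$ at $\phi=0$. Thus $e^{i\theta(s)}$ is a root of a nonzero polynomial with constant coefficients, a contradiction.

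So $\gamma$ is straight. The reflection in it preserves each $f\in\mathcal G$ on an open set of lines, and hence belongs to $\Gamma$. This proves (ii). Statement (iii) follows from Theorems \ref{ode} and \ref{main}, isolated points being removable as before.\QED

We add two comments.
\begin{enumerate}
\item A null line has exactly one real point. On the real plane, all singularities of the continued potential other than poles are thus confined to finitely many concurrent lines and finitely many points.
\item Two commuting integrals $X,Y$ always satisfy a polynomial relation with $H$. Indeed, the leading terms of the elements of $\C[H,X,Y]$ Poisson commute, so they span an algebra of transcendence degree at most two. Restriction to a generic affine plane in $(p_1,p_2,L_3)$-space is injective on it. The elements of order at most $n$ therefore form a space of dimension $O(n^2)$, while the number of monomials $H^aX^bY^c$ of order at most $n$ grows like $n^3$. So algebraically independent integrals never commute.
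\end{enumerate}

\section{Special cases: separable potentials}

The four types of separable potentials, with the leading terms of their second order integrals $X$, are
\[
\begin{array}{llll}
\mbox{Cartesian}&V=V_1(x)+V_2(y),&&X_0=p_1^2,\\[1mm]
\mbox{polar}&V=V_1(r)+r^{-2}V_2(\theta),&q=(r\cos\theta,r\sin\theta),&X_0=L_3^2,\\[1mm]
\mbox{parabolic}&V=\dfrac{V_1(u)+V_2(v)}{u^2+v^2},&q=(\frac12(u^2-v^2),uv),&X_0=L_3p_2,\\[3mm]
\mbox{elliptic}&V=\dfrac{V_1(u)+V_2(v)}{\cosh^2u-\cos^2v},&q=c(\cosh u\cos v,\sinh u\sin v),&X_0=L_3^2+c^2p_1^2.
\end{array}
\]
Each $X_0$ is coprime to $p_1^2+p_2^2$, so that hypothesis of Theorem \ref{super} holds automatically.

\begin{corollary}\label{sep}
Let a smooth separable potential admit an integral $Y$ of any order $N$ with $[X,Y]\ne0$. Then Theorem \ref{super} applies to the algebra generated by $H,X,Y$, and $V_1,V_2$ continue along paths in the complex plane as follows.
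\begin{enumerate}
\item Cartesian case: each of $V_1,V_2$ continues meromorphically outside at most one point.
\item Polar case: $V_2$ continues meromorphically outside a set $\theta_0+(\pi/n)\mathbb Z$, with $n$ a positive integer, and $V_1$ continues holomorphically outside $r=0$.
\item Parabolic case: $V_1$ and $V_2$ continue holomorphically outside the origin.
\item Elliptic case: $V_1$ and $V_2$ continue holomorphically outside the zeros of $\sinh2u$ and $\sin2v$, respectively.
\end{enumerate}
In (i), and for $V_2$ in (ii), a point needs to be excluded only if its coordinate line belongs to $\mathcal L$, and so is a mirror of $Y_0$.
\end{corollary}
\pf In all four cases $\lambda V=f(u)+g(v)$ in the separating coordinates $(u,v)$, where $\lambda(u,v)$ and $q(u,v)$ are entire. Take a polygonal path in the $u$-plane avoiding the values $u_0$ for which the whole curve $q(u_0,\cdot)$ lies in $\mathcal L$. For all $v_0$ outside a set of measure zero, the path $q(u,v_0)$ avoids $\mathcal L$. Choose such a $v_0$ near the initial value, so that $g$ is holomorphic there. Then $\lambda V-g$ continues meromorphically along the path and remains independent of $v$. This continues $f$. If $f$ has a pole at $u_0$, the curve $q(u_0,\cdot)$ lies in a polar line of $V$. The same argument applies to $g$.

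Singularities of any kind are therefore confined to coordinate curves contained in straight lines. This gives (iii), (iv) and the radial part of (ii), since all other coordinate curves there are nondegenerate conics. The lines $x=x_0$, $y=y_0$ and $\theta=\theta_0$ are not null, so they lie in $\mathcal L$ only if they are mirrors of $\Gamma$. No two mirrors are parallel, and those through the origin are equally spaced.\QED

Together with Theorem \ref{ode}, statements (i) and (ii) prove the conjecture of \cite{MSW,MW} in the following form. The potential, exotic or not, is a component of a solution of the ordinary differential equations (\ref{pfaff}) for the family $\mathcal F$, with their algebraic constraints. No solution of that system has movable singularities other than poles.

Usually $Y_0$ alone fixes the excluded points. Subtracting a polynomial in $H$ and $X$, we may assume $Y_0\notin\C[p\cdot p,X_0]$. In the polar case $Y_0$ then has finitely many mirrors through the origin, since the invariants of $O(2)$ are the polynomials in $p\cdot p$ and $L_3^2$. In the Cartesian case, two mirrors $x={\rm const}$ force $Y_0$ to be invariant under a translation. This leaves only $Y_0\in p_2\C[p_1^2,p_2^2]$, with $N$ odd, and similarly for $y$. In that one case the excluded point is fixed by another member of $\mathcal F$ and must be counted among the parameters of the equations. For instance, $V=a(x-x_0)^{-2}+y$ has the integral
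\[
Y=2\big(-\partial_x^2+a(x-x_0)^{-2}\big)\partial_y+(x-x_0)\partial_x,
\]
whose leading term does not involve $x_0$.

\subsection{Example I}
Take $\mathcal F=\{p_1^2,\ p_1^N-p_2^N\}$ with $N\ge3$ odd. The characteristics of $p_1^2$ are the two coordinate directions, and neither reflection preserves the second term. So $\Sigma(\mathcal F)$ is empty and all solutions are meromorphic on $\C^2$. For $N=3$ they include the Painlev\'e I potentials of \cite{Gravel}. There is no classical counterpart of Theorem \ref{main}. The Hamiltonian $p_1^2+p_2^2+\sqrt{x-a}+\sqrt{y-b}$, of a type also found in \cite{Gravel}, has the integral
\[
p_1^3-p_2^3+\tfrac32\sqrt{x-a}\;p_1-\tfrac32\sqrt{y-b}\;p_2.
\]
The leading terms are the same, but the branch points $a$ and $b$ are movable.

\subsection{Example II}
In polar coordinates take $Y_0=L_3^2\big((p_1+ip_2)^{N-2}+(p_1-ip_2)^{N-2}\big)$ with $N\geq3$. Its mirrors through the origin are given by $\sin((N-2)\theta)=0$. The Painlev\'e VI potentials associated with this leading term in \cite{EWY} have the independent variable $\cos^2((N-2)\theta/2)$. The mirrors correspond exactly to its values $0$ and $1$, the finite fixed singularities of the sixth Painlev\'e equation.

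\subsection{Example III}
Put $z=x+iy$ and $\bar z=x-iy$. The Coulomb potential $(z\bar z)^{-1/2}$ shows that null lines do occur in $\mathcal L$. Next, for an arbitrary holomorphic function $V(z)$, the Hamiltonian has the noncommuting integrals \cite{KKPM}
\[
\partial_{\bar z},\qquad(\bar z\partial_{\bar z}-z\partial_z)\partial_{\bar z}+\tfrac14\int zV'(z)\,dz.
\]
Such a potential can have a natural boundary. Hence the coprimality hypothesis cannot be removed from Theorem \ref{super} for complex potentials.

\section{Conclusions}

Theorems \ref{ode} and \ref{main} describe the solutions of the quantum determining equations of \cite{PW} for all $N$. Wherever the leading terms have no common characteristic, the equations reduce to quadratic ordinary differential equations with algebraic constraints. The only singularities there are poles along straight lines, at which the potential has the form (\ref{locus}). With $\hbar$ restored the coefficient of such a pole is $\hbar^2m(m+1)$. Theorem \ref{super} locates the fixed singularities of superintegrable systems, and Corollary \ref{sep} covers all four separable coordinate systems without further hypotheses.

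One case is left open. We do not know whether a \emph{real} superintegrable potential exists for which every leading term of positive degree is divisible by $p_1^2+p_2^2$. Such a potential could not be separable, and Theorem \ref{super} would not apply to it. The results also do not classify the potentials. It would be useful to know whether a nonseparable system can have transcendental solutions of Painlev\'e type, and to extend the argument to curved surfaces and higher dimensions.

\end{document}
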